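\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\disc}{\overline{D}(0,\rho)}

\title{Finite differences and\\ matrix positivity preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Belton, Guillot, Khare and Putinar (2016) determines when
$c_0 + \cdots + c_{N-1} z^{N-1} + c' z^M$, applied entrywise, preserves
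positive semidefiniteness of $N \times N$ matrices with entries in a
complex disc. The earlier proofs of this theorem and its real variants
first treat matrices of rank one, and then pass to higher rank by
integration. We give a short, self-contained proof that treats all ranks
at once. Its main step is a single induction, using the triangle
inequality and the fact that taking differences lowers the degree of a
polynomial. The sharp constant then comes from Lagrange interpolation and
the Cauchy--Schwarz inequality. The method also yields
(a)~the sharp bound on the disc when several higher coefficients are
negative, and
(b)~an extremal property of rank-one matrices among matrices with a given
diagonal.
\end{abstract}

\section{Introduction and main result}

Which functions preserve positive semidefiniteness when applied to each
entry of a matrix? The question belongs to both matrix analysis and the
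theory of positive definite functions, and its answer depends strongly on
whether the size of the matrix is fixed. This paper gives an elementary
proof of the basic quantitative theorem on polynomial preservers in fixed
dimension.

For $I \subset \C$, write $\bp_N(I)$ for the set of positive semidefinite
$N \times N$ matrices with entries in $I$, and $\bp_N^1(I)$ for those of
rank at most one. Let $\disc := \{ z \in \C : |z| \leq \rho \}$. If
$A = (a_{il})$, then $f[A] := (f(a_{il}))$ and
$A^{\circ k} := (a_{il}^k)$, where $0^0 := 1$. We say that $f[-]$
\emph{preserves positivity} on a set of matrices if it maps this set into
$\bp_N(\C)$. By the Schur product theorem~\cite{Schur}, power series with
non-negative coefficients preserve positivity in every dimension.
Schoenberg proved that no other continuous function does.

\begin{theorem}[Schoenberg \cite{Schoenberg}]
A continuous function $f : [-1,1] \to \R$ preserves positivity on
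$\bp_N([-1,1])$ for every $N$ if and only if it is the sum, on $[-1,1]$,
of a power series with non-negative coefficients.
\end{theorem}

For a single value of $N$, part of this rigidity survives: by a result of
Horn and Loewner~\cite{Horn}, a smooth preserver on $\bp_N((0,\infty))$
has non-negative derivatives of orders $0, \ldots, N-1$. Belton, Guillot,
Khare and Putinar discovered that on a bounded domain a coefficient of
higher order can be negative, and they found exactly how negative it can
be. This is the theorem that we reprove.

\begin{theorem}[Belton--Guillot--Khare--Putinar
\cite{BGKP-fpsac, BGKP}]\label{Tmain}
Let $\rho > 0$, let $N \geq 1$ and $M \geq 0$ be integers, and let
$f(z) = \sum_{j=0}^{N-1} c_j z^j + c' z^M$, where
$c_0, \ldots, c_{N-1}, c' \in \R$. For $M \geq N$, these three assertions
are equivalent.
\begin{enumerate}
\item[(1)] $f[-]$ preserves positivity on $\bp_N(\disc)$.

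\item[(2)] Either $c_0, \ldots, c_{N-1}, c' \geq 0$, or else
$c_0, \ldots, c_{N-1} > 0$ and $c' \geq -\cC^{-1}$, where
\begin{equation}\label{Econstant}
\cC = \cC(\bc; z^M; N, \rho) := \sum_{j=0}^{N-1}
\binom{M}{j}^2 \binom{M-j-1}{N-j-1}^2 \frac{\rho^{M-j}}{c_j}.
\end{equation}

\item[(3)] $f[-]$ preserves positivity on $\bp_N^1((0,\rho))$.
\end{enumerate}
For $M < N$, each of (1) and (3) holds if and only if all coefficients of
$f$ are non-negative once like terms are collected.
\end{theorem}

\begin{remark}
In \cite{BGKP-fpsac, BGKP} the case $M < N$ is included in~(2), with
$\cC = c_M^{-1}$. The last sentence of the theorem is the meaning given
to this case in \cite[Remark~1.2]{BGKP}. It agrees literally with~(2)
when all $c_j$ are positive. In general terms must be collected first, as
$f(z) = 0 + 2z - z$ shows for $N = 2$ and $M = 1$.
\end{remark}

We know of three earlier routes to the threshold~\eqref{Econstant}. The
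original proof \cite{BGKP-fpsac, BGKP} expands $\det f[\bu \bu^*]$ in
Schur polynomials, and uses the positivity of their coefficients and
their values at $(1, \ldots, 1)$. An induction over principal minors
settles rank one. A second induction, based on an integral identity of
FitzGerald and Horn~\cite{FH} and a comparison of the constants for $f$
and $f'$, reaches higher rank. Khare and Tao~\cite{KT} allow more general
exponents, for matrices with entries in $[0,\rho]$. They use the
monotonicity of ratios of Schur polynomials, and formulate the passage to
higher rank as an extension principle. Recently, Bouthat and
Guillot~\cite{BG} characterized all preservers on $\bp_N((0,\rho))$, and
deduced the threshold for that domain. Their argument combines Karlin's
criterion for Hankel kernels, a descent theorem from $f$ to $f'$, and the
extension principle. The last two results go much further than
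Theorem~\ref{Tmain} on the positive axis, but do not by themselves give
assertion~(1), which concerns complex entries.

The proof below uses no determinants, symmetric functions, total
positivity or integration, and no reduction to rank one. The only fact it
needs about positive semidefinite matrices is that they are Gram
matrices. It rests on the observation that the square roots of the
quadratic forms of the Hadamard powers obey a linear inequality:
\begin{equation}\label{Elinear}
\sqrt{\bx^* A^{\circ M} \bx} \ \leq\ \sum_{j=0}^{N-1}
\binom{M}{j} \binom{M-j-1}{N-j-1} \sqrt{\bx^* A^{\circ j} \bx}
\end{equation}
for $M \geq N$, $A \in \bp_N(\overline{D}(0,1))$ and $\bx \in \C^N$. The
coefficients $c_j$ do not appear here, so the induction has no constants
to keep track of. Section~\ref{Sproof} contains the whole proof of
Theorem~\ref{Tmain}, and Section~\ref{Scons} records two by-products.

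\section{Proof of the main result}\label{Sproof}

All norms are Euclidean. We use the Kronecker product of vectors, for
which
$(\bv \otimes \bw)^* (\bv' \otimes \bw') = (\bv^* \bv')(\bw^* \bw')$, and
set $\bv^{\otimes 0} := 1$. The key step compares a sum of $N$ tensor
powers with a polynomial of degree less than $N$ (possibly zero).

\begin{theorem}\label{Tcompare}
Let $\bv_1, \ldots, \bv_N \in \C^m$ have norm at most $1$, let
$\bw_1, \ldots, \bw_N \in \C^n$, and set
\[
t_k := \Bigl\| \sum_{i=1}^N \bv_i^{\otimes k} \otimes \bw_i \Bigr\|
\qquad (k \geq 0).
\]
Suppose $p$ is a real polynomial of degree less than $N$ such that
$t_j \leq (-1)^{N-1-j} p(j)$ for $0 \leq j \leq N-1$. Then
$t_k \leq p(k)$ for all $k \geq N-1$.
\end{theorem}

\begin{proof}
We induct on $N$, for all $m$ and $n$ at once. If $N = 1$ then $p$ is
constant, and $t_k = \|\bv_1\|^k t_0 \leq t_0 \leq p(0) = p(k)$.

Let $N \geq 2$ and put $\bw_i' := (\bv_i - \bv_N) \otimes \bw_i$. Since
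$\bw_N' = 0$,
\[
\sum_{i=1}^N \bv_i^{\otimes (k+1)} \otimes \bw_i
\ - \ \sum_{i=1}^N \bv_i^{\otimes k} \otimes \bv_N \otimes \bw_i
\ = \ \sum_{i=1}^{N-1} \bv_i^{\otimes k} \otimes \bw_i'.
\]
The first sum has norm $t_{k+1}$. The second has norm
$\|\bv_N\| \, t_k \leq t_k$, because moving the common factor $\bv_N$ to
the front only permutes coordinates. Let $t_k'$ be the norm of the third.
By the triangle inequality,
\begin{equation}\label{Etriangle}
t_k' \leq t_{k+1} + t_k \qquad \text{and} \qquad
t_{k+1} \leq t_k + t_k'.
\end{equation}
The polynomial $\Delta p(s) := p(s+1) - p(s)$ has degree less than $N-1$,
and the first inequality gives
\[
t_j' \leq (-1)^{N-2-j} p(j+1) + (-1)^{N-1-j} p(j)
= (-1)^{N-2-j} \Delta p(j) \qquad (0 \leq j \leq N-2).
\]
Hence $t_k' \leq \Delta p(k)$ for all $k \geq N-2$, by the induction
hypothesis. The second inequality now gives
$t_{k+1} - p(k+1) \leq t_k - p(k)$ for these $k$. As
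$t_{N-1} - p(N-1) \leq 0$, the result follows.
\end{proof}

The same polynomials appear when one tests positivity on matrices of rank
one.

\begin{lemma}\label{Ltest}
Suppose the real polynomial $F(z) = \sum_k \alpha_k z^k$ preserves
positivity on $\bp_N^1((0,\rho))$. Then
$\sum_k \alpha_k r^k p(k)^2 \geq 0$ for every $r \in (0,\rho]$ and every
real polynomial $p$ of degree less than $N$.
\end{lemma}

\begin{proof}
Given $q \in (0,1)$, let $\bu := \sqrt{r} \, (q, q^2, \ldots, q^N)^T$,
and define $\bx \in \R^N$ by the polynomial identity
$\sum_{i=1}^N x_i s^i = s \, p\bigl( \frac{1-s}{1-q} \bigr)$. Then
$\bu \bu^T \in \bp_N^1((0,\rho))$, so
\[
0 \leq \bx^T F[\bu \bu^T] \bx
= \sum_k \alpha_k r^k \Bigl( \sum_{i=1}^N x_i q^{ik} \Bigr)^2
= \sum_k \alpha_k r^k q^{2k} \, p\Bigl( \frac{1-q^k}{1-q} \Bigr)^2.
\]
Let $q \to 1^-$.
\end{proof}

It remains to recognize the constant. Let $\ell_0, \ldots, \ell_{N-1}$ be
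the Lagrange polynomials for the nodes $0, \ldots, N-1$, so that
$p = \sum_j p(j) \ell_j$ whenever $\deg p < N$. For $M \geq N$,
\begin{equation}\label{Elagrange}
\ell_j(M) = \prod_{i=0}^{j-1} \frac{M-i}{j-i}
\prod_{i=j+1}^{N-1} \frac{M-i}{j-i}
= (-1)^{N-1-j} \binom{M}{j} \binom{M-j-1}{N-j-1} \neq 0.
\end{equation}
In particular, $\cC = \sum_j \ell_j(M)^2 \rho^{M-j} / c_j$.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Assertion (1) contains (3). Suppose first that $M \geq N$.

\smallskip\noindent $(3) \implies (2)$.
By Lemma~\ref{Ltest},
\begin{equation}\label{Etest}
\sum_{j=0}^{N-1} c_j r^j p(j)^2 + c' r^M p(M)^2 \geq 0
\qquad (0 < r \leq \rho, \ \deg p < N).
\end{equation}
The choice $p = \ell_j$ gives $c_j \geq -c' r^{M-j} \ell_j(M)^2$. Letting
$r \to 0^+$ shows that $c_j \geq 0$, which proves (2) if $c' \geq 0$. If
$c' < 0$, the same inequality shows that $c_j > 0$. Now take $r = \rho$,
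and choose $p$ with $p(j) = \ell_j(M) \rho^{M-j} / c_j$ for
$0 \leq j < N$. Then $p(M) = \cC$, and \eqref{Etest} reads
$\rho^M (\cC + c' \cC^2) \geq 0$. Thus $c' \geq -\cC^{-1}$.

\smallskip\noindent $(2) \implies (1)$.
Let $A \in \bp_N(\disc)$ and $\bx \in \C^N$. Write $A / \rho$ as a Gram
matrix, $a_{il} = \rho \, \bv_i^* \bv_l$. Then $\|\bv_i\| \leq 1$ for all
$i$, and
\begin{equation}\label{Egram}
\bx^* A^{\circ k} \bx = \rho^k t_k^2, \qquad \text{where }
t_k := \Bigl\| \sum_{i=1}^N x_i \bv_i^{\otimes k} \Bigr\|.
\end{equation}
This proves (1) when no coefficient of $f$ is negative. Otherwise, all
$c_j > 0$ and $c' \geq -\cC^{-1}$. Apply Theorem~\ref{Tcompare} with
$\bw_i := x_i \in \C$ and
\begin{equation}\label{Ep}
p := \sum_{j=0}^{N-1} (-1)^{N-1-j} \, t_j \, \ell_j.
\end{equation}
By \eqref{Elagrange}, the conclusion is
$t_M \leq p(M) = \sum_j |\ell_j(M)| \, t_j$, which is \eqref{Elinear} for
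$A / \rho$. The Cauchy--Schwarz inequality now yields
\[
\rho^M t_M^2 \leq
\Bigl( \sum_{j=0}^{N-1} \ell_j(M)^2 \frac{\rho^{M-j}}{c_j} \Bigr)
\Bigl( \sum_{j=0}^{N-1} c_j \rho^j t_j^2 \Bigr)
= \cC \sum_{j=0}^{N-1} c_j \rho^j t_j^2.
\]
Therefore
$\bx^* f[A] \bx = \sum_j c_j \rho^j t_j^2 + c' \rho^M t_M^2 \geq 0$.

\smallskip
Finally, let $M < N$, so that $\deg f < N$. If (3) holds, then
Lemma~\ref{Ltest} with $p = \ell_j$ shows that the coefficient of $z^j$
in $f$ is non-negative for each $j$. This in turn implies (1),
by~\eqref{Egram}.
\end{proof}

\begin{remark}
Several of the ingredients are known. Formula~\eqref{Egram} is a standard
proof that Hadamard powers preserve positivity. Lemma~\ref{Ltest} says
that the matrix
$\bigl( (r \frac{d}{dr})^{i+j} F(r) \bigr)_{i,j=0}^{N-1}$ is positive
semidefinite, so it is the polynomial case of the easier half of
\cite[Proposition~3.1]{BG}; see also Xie~\cite{Xie}. Test vectors in
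geometric progression are used in~\cite{KT}, where the numbers
$|\ell_j(M)|$ appear as ratios of Vandermonde determinants. Thus our
proof of $(3) \implies (2)$ is a streamlined form of existing arguments.

For $m = n = 1$, Theorem~\ref{Tcompare} bounds a power sum
$\sum_i w_i v_i^k$ in terms of its first $N$ values. This scalar case
follows from the expansion of $\bu^{\circ M}$ by hook Schur polynomials
in~\cite{BGKP}. It is also closely related to Tur\'an's first main
theorem, in the sharp form due to Makai~\cite{Makai} and
de~Bruijn~\cite{deBruijn}, and removing one term of a power sum by taking
a difference is a classical device. What is new, to our knowledge, is to
take these differences of tensor powers. The factor $\bv_i - \bv_N$ is
absorbed into the vector weight $\bw_i$, and the rank of $A$ then plays
no role.
\end{remark}

\section{Consequences of the proof}\label{Scons}

The polynomial~\eqref{Ep} does not depend on $M$, and the bounds on the
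norms $\|\bv_i\|$ in Theorem~\ref{Tcompare} need not be equal. Each of
these observations strengthens a result of~\cite{BGKP-fpsac, BGKP}.
Throughout this section, $\leq$ between matrices is the Loewner order,
and
\[
h(z) := \sum_{j=0}^{N-1} c_j z^j, \qquad
g(z) := \sum_{k=N}^{M} g_k z^k, \qquad
\text{with } M \geq N, \ c_j > 0, \ g_k \geq 0.
\]

\subsection{Linear matrix inequalities for Hadamard powers}

Applying Theorem~\ref{Tmain} to one monomial at a time shows that
$g[A] \leq K h[A]$ on $\bp_N(\disc)$ for
$K = \sum_k g_k \, \cC(\bc; z^k; N, \rho)$; see
\cite[Theorem~1.3]{BGKP}. This constant is the trace of the positive
semidefinite matrix
\[
\Gamma := \Bigl( \sum_{k=N}^M
\frac{g_k \rho^k \, \ell_i(k) \, \ell_j(k)}{\sqrt{c_i c_j \rho^{i+j}}}
\Bigr)_{i,j=0}^{N-1}.
\]
The optimal constant turns out to be its largest eigenvalue.

\begin{theorem}
Let $\bp_N^1((0,\rho)) \subset \bp \subset \bp_N(\disc)$ and $K \in \R$.
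Then $g[A] \leq K h[A]$ for all $A \in \bp$ if and only if
$K \geq \lambda_{\max}(\Gamma)$.
\end{theorem}

For matrices with entries in $(0,\rho)$, optimal constants for positive
mixtures of powers are due to Bouthat and Guillot~\cite{BG}. The point
here is that the same constant serves on the whole disc.

\begin{proof}
Parametrize the real polynomials $p$ of degree less than $N$ by
$\by \in \R^N$, where $y_j := \sqrt{c_j \rho^j} \, p(j)$ for
$0 \leq j < N$. Then
\[
\sum_{j=0}^{N-1} c_j \rho^j p(j)^2 = \by^T \by
\qquad \text{and} \qquad
\sum_{k=N}^M g_k \rho^k p(k)^2 = \by^T \Gamma \by.
\]
Necessity is therefore Lemma~\ref{Ltest} for $F = Kh - g$ and $r = \rho$.
Conversely, let $K \geq \lambda_{\max}(\Gamma)$. Given $A \in \bp$ and
$\bx \in \C^N$, define $t_k$ and $p$ by \eqref{Egram} and~\eqref{Ep}. By
Theorem~\ref{Tcompare},
\[
\bx^* g[A] \bx = \sum_{k=N}^M g_k \rho^k t_k^2
\leq \by^T \Gamma \by \leq K \, \by^T \by = K \, \bx^* h[A] \bx.
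\qedhere
\]
\end{proof}

\subsection{Rayleigh quotients}

One may also fix $A$, and ask for a bound on the quotient
$\bx^* g[A] \bx / \bx^* h[A] \bx$. A single matrix of rank one, chosen by
looking only at the diagonal of $A$, supplies such a bound.

\begin{proposition}
Let $A \in \bp_N(\C)$, and let $\bu \in (0,\infty)^N$ have distinct
entries, with $a_{ii} \leq u_i^2$ for all $i$. If
$g[\bu \bu^T] \leq K h[\bu \bu^T]$, then $g[A] \leq K h[A]$.
\end{proposition}

\begin{proof}
Theorem~\ref{Tcompare} remains true when $\|\bv_i\| \leq u_i$ and $p$ is
a sequence of the form $p(k) = \sum_{i=1}^N y_i u_i^k$, with
$\by \in \R^N$. Indeed, if $N = 1$ then $t_k \leq u_1^k t_0 \leq p(k)$.
If $N \geq 2$, then \eqref{Etriangle} holds with $u_N t_k$ in place of
$t_k$, and we replace $\Delta p(k)$ by
\[
p(k+1) - u_N p(k) = \sum_{i=1}^{N-1} y_i (u_i - u_N) u_i^k.
\]
The same two steps give $t_{k+1} - p(k+1) \leq u_N (t_k - p(k))$ for
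$k \geq N-2$, and the claim follows.

Now write $a_{il} = \bv_i^* \bv_l$, fix $\bx \in \C^N$ and take
$\bw_i := x_i$, so that $t_k^2 = \bx^* A^{\circ k} \bx$. As the $u_i$ are
distinct, we can choose $\by$ with $p(j) = (-1)^{N-1-j} t_j$ for
$0 \leq j < N$. Since $p(k)^2 = \by^T (\bu \bu^T)^{\circ k} \by$ for all
$k$,
\[
\bx^* g[A] \bx \leq \by^T g[\bu \bu^T] \by
\leq K \, \by^T h[\bu \bu^T] \by = K \, \bx^* h[A] \bx. \qedhere
\]
\end{proof}

Consequently, among complex positive semidefinite matrices with a
prescribed diagonal of distinct positive entries, the rank-one matrix
with positive entries requires the largest constant $K$. For
$g(z) = z^M$, that constant is expressed through hook Schur polynomials
in \cite[Section~3.2]{BGKP-fpsac}.

\end{document}
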